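\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\POO}{\mathbf{PO}}
\newcommand{\SOO}{\mathbf{SO}}
\newcommand{\OO}{\mathbf O}
\newcommand{\La}{\mathcal L}
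\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{Pseudo-arithmetic lattices and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emery and Mila proved that hyperbolic manifolds glued from arithmetic pieces are
pseudo-arithmetic, and that the covolume of a pseudo-arithmetic lattice of the first
type is a rational linear combination of covolumes of arithmetic lattices. We give
simpler proofs of both theorems. In the second proof a short averaging argument
replaces the theorem of Borel and Yang, so that no automorphic forms are needed.
\end{abstract}

\maketitle

\section{Introduction}

The covolume of an arithmetic lattice in $\PO(n,1)$ can be expressed in terms of
special values of $L$-functions. Emery \cite{Eme} extended this to quasi-arithmetic
lattices. Emery and Mila \cite{EM} then introduced the larger class of
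\emph{pseudo-arithmetic} lattices. They showed that it contains all lattices obtained
by glueing arithmetic pieces, and they described the covolumes of its members of the
first type.

In this paper we reprove these two results in full generality; they appear below as
Theorems~\ref{thm:glue} and~\ref{thm:vol}. The main simplification concerns the
second one. Its known proof rests on a deep theorem about the cohomology of algebraic
groups over number fields. We show that the part of this cohomology which is relevant
to volumes can be controlled by taking a vector of least norm in a Hilbert space.

\subsection{Ambient groups and pseudo-arithmeticity}

Throughout we assume $n>3$. We write $G=\PO(n,1)^\circ$ for the group of
orientation-preserving isometries of $\Hy^n$, and $\POO^+$ for the connected adjoint
real algebraic group with $\POO^+(\R)^\circ=G$. The \emph{trace field} of a subgroup
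$\Gamma\subset G$ is the field $K$ generated by the numbers $\tr\Ad\gamma$
($\gamma\in\Gamma$). If $\Gamma$ is Zariski-dense, then by Vinberg \cite{Vin} it lies
in the $K$-points of a unique $K$-form of $\POO^+$, its \emph{ambient group}. Both are
commensurability invariants. For a lattice $\Gamma\subset\PO(n,1)$ we define them by
passing to $\Gamma\cap G$.

Let $k\subset\R$ be a totally real number field. A $k$-form of $\POO^+$, or of its Lie
algebra $\g$, is \emph{admissible} if it becomes compact under each nonidentity
embedding $k\to\R$. This holds for the ambient group of an arithmetic lattice. A
quadratic form $f$ over $k$ of signature $(n,1)$ is \emph{admissible} if it becomes
definite under each such embedding. The identity component $\POO_f^+$ of its
projective orthogonal group $\POO_f$ is then admissible.

\begin{definition}[Emery--Mila]
A lattice is \emph{pseudo-arithmetic} if its ambient group is $\G_K$, with $\G$
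admissible over $k$ and $K=k(\sqrt{a_1},\dots,\sqrt{a_r})$ a totally real
multiquadratic extension ($r\ge0$). It is \emph{of the first type} if one can take
$\G=\POO_f^+$ for an admissible quadratic form $f$.
\end{definition}

Kolpakov \cite{Kol} has recently found lattices in $\PO(4,1)$ that are not
pseudo-arithmetic.

\subsection{Glued manifolds}

Consider a complete connected orientable hyperbolic $n$-manifold of finite volume
whose boundary is a nonempty finite union of totally geodesic hypersurfaces of finite
volume. We call it an \emph{arithmetic piece} over $k$ if its interior embeds
isometrically in an arithmetic manifold with trace field $k$. A \emph{glueing} is a
connected manifold obtained from finitely many pieces by identifying pairs of boundary
components through isometries, as in \cite{GPS}. As in \cite{EM} we take it to be
orientable, and some boundary may remain.

\begin{theorem}[{\cite[Theorem~1.5]{EM}}]\label{thm:glue}
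Let $M$ be a glueing of arithmetic pieces over $k$, with holonomy group
$\Gamma\subset G$.
\begin{enumerate}
\item The trace field $K$ of $\Gamma$ is totally real and multiquadratic over $k$.
\item If $\G$ is the ambient group of the arithmetic manifold containing any one of
the pieces, then $\G_K$ is the ambient group of $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Volumes}\label{sec:volumes}

Let $f$ be an admissible form over $k$, written diagonally in $x_0,\dots,x_n$ with
the negative coefficient at $x_0$. Let $K=k(\sqrt{a_1},\dots,\sqrt{a_r})$ be totally
real, of degree $s=2^r$ over $k$. For $i\in\{0,1\}^r$ put
\[
  \alpha_i=\sqrt{a_1^{i_1}\cdots a_r^{i_r}},\qquad
  D_i=\diag(1,\dots,1,\alpha_i),\qquad f_i=f\circ D_i .
\]
The $a_j$ are totally positive, so each $f_i$ is admissible over $k$. A family of
arithmetic lattices $\Gamma_i\subset\POO_{f_i}(k)$, one for each $i$, is called
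\emph{subordinated} to $\POO^+_{f,K}$.

\begin{theorem}[{\cite[Theorem~1.11]{EM}}]\label{thm:vol}
Let $\Gamma\subset\PO(n,1)$ be a lattice, uniform or not, with ambient group
$\POO^+_{f,K}$. For any subordinated family $\{\Gamma_i\}$ there are rational numbers
$\beta_i$ such that
\[
  \vol(\Gamma\backslash\Hy^n)=\sum_i\beta_i\vol(\Gamma_i\backslash\Hy^n).
\]
\end{theorem}

We also obtain the homological version \cite[Theorem~3.5]{EM}; see
Corollary~\ref{cor:EM}.

\subsection{Comparison with earlier proofs}

\subsubsection{}
In \cite{EM}, Theorem~\ref{thm:glue} is proved by induction over two kinds of glueing
operations. That proof first describes the pieces by quadratic forms and the glueing
maps by rational similitudes. Mila \cite{Mila} later determined the trace field of
arbitrary glueings. We keep their idea that each hypersurface contributes one square
root, but we get this root from Schur's lemma, applied to a splitting of $\g$ that is
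familiar from the theory of bending \cite{JM}. No quadratic forms and no case
distinction are needed.

\subsubsection{}
The proof of Theorem~\ref{thm:vol} in \cite{EM}, like that of the case $K=k$ in
\cite{Eme}, uses the computation by Borel and Yang \cite{BY} of the real cohomology of
the group of $K$-points of a simply connected simple group. This depends on vanishing
theorems for unitary representations \cite{BW} and, for isotropic groups, on Franke's
work on automorphic forms through \cite{BFG}. Bader and Sauer \cite{BS} have given a
second proof, which combines such vanishing theorems with filling inequalities for
arithmetic groups.

We use none of these results. For Theorem~\ref{thm:vol} it suffices to consider
cocycles that vanish on the stabilizers of cusps. These give \emph{compactly
supported} functions on the adelic quotient, which can be averaged directly
(Lemma~\ref{lem:average}). The classical facts about algebraic groups that enter this
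argument are stated in Sect.~\ref{sec:facts}. The outcome is an upper bound for a
dimension. It is weaker than the theorem of Borel and Yang, but it is enough, because
the classes of the $\Gamma_i$ are eigenvectors for distinct characters of $\Gal(K/k)$.
This last remark also replaces the passage to spin groups and the analysis of maps
between compact duals in \cite[Sect.~3.4]{EM}, where the same characters appear as the
entries of a matrix.

\subsubsection{}
Several ideas in Sect.~\ref{sec:homology} are borrowed. The plan of comparing
fundamental classes in the homology of a group of rational points is that of
\cite{Eme,EM}, and the dilation argument in Lemma~\ref{lem:lift} is due to Emery
\cite[Sect.~5--6]{Eme}. Integrating a cocycle over a quotient of finite volume is the
usual transfer. Playing two commuting factors against each other is a standard device
for irreducible lattices; see for instance Shalom \cite{Sha}. The second step of
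Lemma~\ref{lem:average} follows the proof of equidistribution of Hecke points by
Burger and Sarnak \cite{BuS}.

\section{Trace fields of glueings}

In this section we prove Theorem~\ref{thm:glue}. We view a $k$-form of $\g$ as a Lie
$k$-subalgebra $\g_1\subset\g$ with $\g_1\otimes_k\R=\g$.

\subsection{Crossing a hyperplane}

\begin{lemma}\label{lem:wall}
Suppose that $\Sigma\subset G$ preserves a half-space and acts as a lattice on its
boundary hyperplane. Let $\g_1,\g_2$ be admissible $k$-forms of $\g$ that are stable
under $\Ad\Sigma$.
\begin{enumerate}
\item The trace field of $\Sigma$ is $k$.
\item There is $t\in\R$, with $t^2$ a totally positive element of $k$, such that
$\g_1$ and $\g_2$ have the same span over $k(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The trace field is contained in $k$. If it were smaller, some nonidentity
embedding of $k$ would fix it pointwise, and by admissibility $\tr\Ad$ would be bounded
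on $\Sigma$. But $\tr\Ad$ is unbounded on the powers of a loxodromic element, which has
an eigenvalue of modulus $>1$.

(2) By Borel's density theorem $\Sigma$ is Zariski-dense in $\SO(n-1,1)$. Under this
group $\g=\h\oplus\m$, where $\h=\mathfrak{so}(n-1,1)=[\m,\m]$ and $\m\cong\R^n$ is
absolutely irreducible. The irreducible summands of $\h_\C$ have dimension $n(n-1)/2$,
or $3$ if $n=4$. Hence $\m_\C$ is the only $n$-dimensional $\Sigma$-submodule of
$\g_\C$. By Galois descent it is defined over $k$ for both $k$-structures: each
$\m_j=\m\cap\g_j$ is a $k$-form of the module $\m$. It follows that
\begin{equation}\label{eq:brackets}
  \g_j=[\m_j,\m_j]\oplus\m_j,\qquad [[\m_j,\m_j],\m_j]=\m_j\qquad(j=1,2).
\end{equation}
By Schur's lemma $\Hom_{k\Sigma}(\m_1,\m_2)\otimes_k\R=\End_{\R\Sigma}(\m)=\R$, so that
$\m_2=t\m_1$ for some $t\in\R^\times$. The first equality in \eqref{eq:brackets} shows
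that the spans over $k(t)$ agree. The second gives $t^3\m_1=t\m_1$, whence $t^2\in k$.
Finally $t^2=\kappa(tx,tx)/\kappa(x,x)$ for a suitable $x\in\m_1$, where $\kappa$ is the
Killing form. By admissibility, every nonidentity embedding of $k$ makes both the
numerator and the denominator negative.
\end{proof}

\subsection{Tiles}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
The universal cover of $M$ is a convex subset of $\Hy^n$, tiled by copies of the
universal covers of the pieces. The stabilizer $\Gamma_T\subset\Gamma$ of a tile $T$ is
conjugate into the corresponding arithmetic lattice. So $\Gamma_T\subset\G_T(k)$ for a
conjugate $\G_T$ of the ambient group of that lattice. Let $\g_T\subset\g$ be its Lie
algebra over $k$. By choosing $\G_T$ for one tile in each orbit and transporting it, we
arrange that $\g_{\gamma T}=\Ad(\gamma)\g_T$ for all $\gamma\in\Gamma$.

Let $E\subset\R$ be generated over $k$ by the square roots of all totally positive
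elements. If $T$ and $T'$ are adjacent, then $\Gamma_T\cap\Gamma_{T'}$ acts as a lattice
on their common hyperplane, so Lemma~\ref{lem:wall} applies to $\g_T$ and $\g_{T'}$. By
connectedness the $E$-span of $\g_T$ does not depend on $T$. It is therefore stable
under $\Gamma$. As $\Gamma$ is finitely generated, $K$ lies in a finite subextension of
$E/k$. Moreover $k\subset K$, by Lemma~\ref{lem:wall}(1) applied to a boundary
hyperplane of a tile. This proves (1).

The group $\Gamma_T$ is Zariski-dense in $\POO^+$ by \cite[1.7.B]{GPS}. It consists of
$K$-points both for $(\G_T)_K$ and for the ambient group of $\Gamma$. Hence these two
$K$-structures coincide, which is (2).
\end{proof}

\section{Fundamental classes and averaging}\label{sec:homology}

We keep the notation of Sect.~\ref{sec:volumes}. We will deduce
Theorem~\ref{thm:vol} from Theorem~\ref{thm:basis}, which gives a basis of a vector
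space $\La$ containing all the fundamental classes in question. The essential point is
the bound $\dim\La\le s$, whose proof occupies
Sect.~\ref{sec:facts}--\ref{sec:average}. Homology is always taken with coefficients in
$\Q$.

\subsection{Fundamental classes}

For a group $\Pi$ acting on a set $X$, let $H_*(\Pi,X)$ be the homology of $\Pi$ with
coefficients in the two-term complex $\Q X\to\Q$ given by the augmentation, with $\Q$ in
degree $0$. This is $H_*(\Pi)$ if $X$ is empty, and otherwise it is the relative
homology used in \cite{Eme,EM}. There is an exact sequence
\begin{equation}\label{eq:les}
  \bigoplus_x H_n(\Pi_x)\to H_n(\Pi)\to H_n(\Pi,X)\to\bigoplus_x H_{n-1}(\Pi_x),
\end{equation}
natural in $(\Pi,X)$, where $x$ runs through representatives of the orbits.

Let $\Omega=\partial\Hy^n$, and let $\Gamma\subset G$ be a torsion-free lattice with set
of cusps $\mathcal C\subset\Omega$. Then $H_n(\Gamma,\mathcal C)\cong\Q$ is the top
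homology of a compact core of $\Gamma\backslash\Hy^n$ relative to its boundary. We write
$[\Gamma]$ for the fundamental class, and also for its images under inclusions of pairs.
The signed volume of ideal simplices defines a linear map
\begin{equation}\label{eq:v}
  v\colon H_n(G,\Omega)\to\R\qquad\text{with}\qquad
  v([\Gamma])=\vol(\Gamma\backslash\Hy^n)
\end{equation}
for every such $\Gamma$; see \cite[Sect.~3--4]{NY} or \cite[Sect.~3]{Eme}.

\subsection{The group $\Lambda$ and the space $\La$}

Let $\Lambda$ be the group of those elements of $\SOO_f(K)$ that lie in the identity
component at every real place of $K$. It is normal of finite index in $\OO_f(K)$, it is
stable under $\Gal(K/k)$, and it embeds in $\POO_f^+(K)\cap G$.

\begin{lemma}\label{lem:index}
A finitely generated subgroup of $\POO_f(K)$ meets $\Lambda$ in a subgroup of finite
index.
\end{lemma}

\begin{proof}
The group $\POO_f(K)$ consists of the similitudes of $f$ modulo scalars. The multiplier
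maps it to $K^\times/K^{\times2}$, where finitely generated subgroups are finite. The
kernel is $\OO_f(K)/\{\pm1\}$, in which $\Lambda$ has finite index.
\end{proof}

Let $\Omega_K\subset\Omega$ be the set of isotropic lines in $K^{n+1}$. If it is not
empty, we fix a hyperbolic pair $e,e'$, put $\xi_0=Ke$, and let $P$ be the stabilizer of
$\xi_0$ in $\Lambda$. For $t\in K^\times$ let $d_t\in\SOO_f(K)$ multiply $e$ by $t$ and
$e'$ by $t^{-1}$, and fix their orthogonal complement. At a real place $d_t$ lies in the
identity component exactly when $t$ is positive there. Since $t$ can have arbitrary
signs, the $d_t$ represent all cosets of $\Lambda$ in $\SOO_f(K)$. They fix $\xi_0$, so
Witt's theorem shows that $\Lambda$ is transitive on $\Omega_K$. If $\Omega_K$ is empty,
all conditions below that involve $\xi_0$ or $P$ are void. We define
\[
  \La=\text{image of }\ H_n(\Lambda)\to H_n(\Lambda,\Omega_K).
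\]
The group $\Gal(K/k)$ acts on $\La$, and \eqref{eq:v} induces a linear map
$v\colon\La\to\R$.

\begin{lemma}\label{lem:lift}
If $\Gamma\subset\Lambda$ is a torsion-free lattice of $G$, then its cusps lie in
$\Omega_K$, and $[\Gamma]\in\La$.
\end{lemma}

\begin{proof}
Let $\xi$ be a cusp. By Bieberbach's theorem the unipotent elements of $\Gamma_\xi$ form
a subgroup of finite index. For such an element $\gamma\ne1$ the line $\xi$ is the image
of $(\gamma-1)^2$, so $\xi\in\Omega_K$.

By \eqref{eq:les} it remains to see that
$H_{n-1}(\Gamma_\xi)\to H_{n-1}(\Lambda_\xi)$ is zero. After conjugation we may assume
that $\xi=\xi_0$. Let $N\cong K^{n-1}$ be the group of unipotent elements of $P$. An
inclusion of finite index is onto in rational homology, so it suffices to show that
$H_{n-1}(N)\to H_{n-1}(P)$ is zero. Now conjugation by $d_2\in P$ is trivial on
$H_{n-1}(P)$, while on $H_{n-1}(N)=\bigwedge^{n-1}_\Q N$ it is multiplication by
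$2^{n-1}$.
\end{proof}

\subsection{The subordinated classes}

\begin{prop}\label{prop:bound}
The $\Q$-vector space $\La$ has dimension at most $s$.
\end{prop}

We postpone the proof and first draw the consequences. Conjugation by $D_i$ embeds
$\POO_{f_i}(k)$ in $\POO_f(K)$, and we identify $\Gamma_i$ with its image. Passing to a
subgroup of finite index multiplies covolumes and fundamental classes by the index.
Lattices are finitely generated, so by Lemma~\ref{lem:index} and Selberg's lemma we may
assume from now on that $\Gamma$ and the $\Gamma_i$ are torsion-free subgroups of
$\Lambda$.

\begin{theorem}\label{thm:basis}
The classes $[\Gamma_i]$, $i\in\{0,1\}^r$, form a basis of $\La$.
\end{theorem}

\begin{proof}
Only the commensurability class of $\Gamma_i$ matters. So we may take
$\Gamma_i=\Lambda\cap D_i\Theta_iD_i^{-1}$, where $\Theta_i$ is the principal congruence
subgroup of level $3$ in $\OO_{f_i}(\mathcal O_k)$, which is torsion-free. The reflection
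$\rho=\diag(1,\dots,1,-1)$ normalizes $\Gamma_i$. It reverses the orientation, and hence
sends $[\Gamma_i]$ to $-[\Gamma_i]$.

For $\sigma\in\Gal(K/k)$ put $\chi_i(\sigma)=\sigma(\alpha_i)/\alpha_i=\pm1$. According
to this sign, $\sigma(D_i)$ is $D_i$ or $\rho D_i$. Thus $\sigma$ acts on $\Gamma_i$, and
hence on its cusps, as the identity or as $\rho$. In both cases
\[
  \sigma[\Gamma_i]=\chi_i(\sigma)\,[\Gamma_i].
\]
The $s$ characters $\chi_i$ are distinct, and $[\Gamma_i]\neq0$ by \eqref{eq:v}. So the
$s$ classes are linearly independent, and Prop.~\ref{prop:bound} shows that they span
$\La$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
By Lemma~\ref{lem:lift} and Theorem~\ref{thm:basis} we can write
$[\Gamma]=\sum_i\beta_i[\Gamma_i]$ with $\beta_i\in\Q$. Now apply $v$.
\end{proof}

\begin{cor}[{\cite[Theorem~3.5]{EM}}]\label{cor:EM}
For $\G=\POO^+_{f,K}$, the image of $H_n(\G(K))$ in $H_n(\G(\R),\Omega)$ is spanned by
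the classes $[\Gamma_i]$.
\end{cor}

\begin{proof}
Each class in $H_n(\G(K))$ comes from a finitely generated subgroup, and hence from
$\Lambda$ by Lemma~\ref{lem:index}. So the image in question is that of $\La$.
\end{proof}

\subsection{The adelic quotient}\label{sec:facts}

Let $A$ be the open subgroup of $\SOO_f(\mathbb A_K)$ formed by the elements that lie in
the identity component at all real places. It contains $\Lambda$ as a discrete subgroup,
and we put $Y=\Lambda\backslash A$. For a finite set $S$ of places of $K$ containing the
real ones, we write $A=A_S\times A^S$ and $g=g_Sg^S$ for the decomposition into the
components inside and outside $S$. The \emph{height} of a line
$\xi=Kx\subset K^{n+1}$ at $g\in A$ is
\[
  h(g,\xi)=\prod_w\|g_w^{-1}x\|_w ,
\]
where $\|\cdot\|_w$ is the maximum norm for the normalized absolute value at the place
$w$. It is well defined by the product formula, and $h(\gamma g,\gamma\xi)=h(g,\xi)$ for
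$\gamma\in\Lambda$. We will use four classical facts.

\begin{enumerate}
\item[(A)] \emph{Finite volume} \cite[Sect.~5]{Bor}. There is an $A$-invariant
probability measure $dy$ on $Y$.
\item[(B)] \emph{Mahler's criterion} \cite{God}. For $\eta>0$, the set of $g\in A$ such
that $h(g,\xi)\ge\eta$ for all lines $\xi$ has relatively compact image in $Y$.
\item[(C)] \emph{Weak approximation} \cite[Sect.~7.1]{PR}. The projection of $\Lambda$ to
$A_S$ is dense. (For $\SOO_f$ this comes from the Cayley transform.)
\item[(D)] \emph{Continuous cohomology with trivial coefficients}
\cite{CW}, \cite[Ch.~IX--X]{BW}. The $p$-adic factors do not contribute to
$H^*_{\mathrm{ct}}(A_S;\R)$. By van Est's theorem this is therefore the space of
invariant differential forms on the symmetric space of the real factors.
\end{enumerate}

In our case $f$ has signature $(n,1)$ at $s$ real places of $K$ and is definite at the
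others, so the symmetric space is $(\Hy^n)^s$. The only $\SO(n)$-invariants in
$\bigwedge^*\R^n$ are the lines in degrees $0$ and $n$. Hence the invariant $n$-forms are
spanned by the volume forms of the $s$ factors, and
\begin{equation}\label{eq:ct}
  \dim H^n_{\mathrm{ct}}(A_S;\R)=s .
\end{equation}

\subsection{Cocycles with compact support}

Let $\|g\|$ be the product of the operator norms of the components $g_w$. This is a
continuous function on $A$ with $\|1\|=1$, and
\begin{equation}\label{eq:height}
  \|g\|^{-1}\,h(y,\xi)\le h(yg,\xi)\le\|g^{-1}\|\,h(y,\xi)\qquad(y,g\in A).
\end{equation}
Let $B$ be the bilinear form of $f$. If $B(x,x')\ne0$, then the product formula, applied
to $B(x,x')=B(g_w^{-1}x,g_w^{-1}x')$, gives $h(g,Kx)\,h(g,Kx')\ge4\varepsilon^2$ for some
$\varepsilon>0$ depending only on $f$ and $K$. So the lines of height $<2\varepsilon$ at
$g$ span a totally isotropic subspace. As $f$ has signature $(n,1)$, \emph{there is at
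most one such line, and it is isotropic}. We call $\xi$ \emph{short} at $g$ if
$h(g,\xi)<\varepsilon$.

\begin{lemma}\label{lem:partition}
There is a continuous function $p\colon A\to[0,1]$ such that
$\sum_{\gamma\in\Lambda}p(\gamma^{-1}g)=1$, the sum being locally finite, and such that
no line other than $\xi_0$ is short at a point where $p\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:height}, each $g\in A$ has an open neighbourhood $O$, injecting into $Y$,
such that any line that is short at some point of $O$ has height $<2\varepsilon$ at $g$.
There is at most one such line. If there is one, we translate $O$ by an element of
$\Lambda$ so that it becomes $\xi_0$. The images of these sets $O$ cover $Y$. Take a
locally finite partition of unity with compact supports subordinate to this cover, lift
each function to its set $O$, and let $p$ be the sum of the lifts.
\end{proof}

We put $\mu(g)=\sum_\gamma p(\gamma^{-1}g)\,\gamma\in\R[\Lambda]$. This is a convex
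combination of elements of $\Lambda$, and $\mu(\gamma g)=\gamma\mu(g)$. If $\xi$ is short
at $g$, then $\mu(g)$ is supported in the coset $\{\gamma\mid\gamma\xi_0=\xi\}$ of $P$.

Now let $\lambda\colon\La\to\R$ be any $\Q$-linear map. It defines an element of
$\Hom(H_n(\Lambda),\R)=H^n(\Lambda;\R)$, which we represent by a $\Lambda$-invariant
cocycle $c\colon\Lambda^{n+1}\to\R$. By \eqref{eq:les} the restriction of $c$ to $P$ is
the coboundary of a $P$-invariant function on $P^n$. Extend this function to a
$\Lambda$-invariant one on $\Lambda^n$ and subtract its coboundary from $c$. We may thus
assume that $c$ vanishes on $(\gamma P)^{n+1}$ for every $\gamma\in\Lambda$. Extending
$c$ multilinearly, we obtain a continuous $\Lambda$-invariant cocycle on $A$:
\[
  C(g_0,\dots,g_n)=c\bigl(\mu(g_0),\dots,\mu(g_n)\bigr).
\]
It vanishes whenever some line is short at all the $g_j$. By \eqref{eq:height} it follows
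that $C(yg_0,\dots,yg_n)=0$ as soon as some line has height less than
$\varepsilon/\max_j\|g_j^{-1}\|$ at $y$. So by (B) the function
$y\mapsto C(yg_0,\dots,yg_n)$ on $Y$ has \emph{compact support}, locally uniformly in the
$g_j$. In particular
\[
  \bar c(g_0,\dots,g_n)=\int_Y C(yg_0,\dots,yg_n)\,dy
\]
is a continuous $A$-invariant cocycle.

\subsection{Averaging}\label{sec:average}

For $S$ as above, let $U\subset A^S$ be the compact open subgroup of elements with all
components in $\GL_{n+1}(\mathcal O_w)$, and let $du$ be its Haar probability measure. Put
$\Lambda(S)=\Lambda\cap(A_S\times U)$. An $n$-cycle $z$ of $\Lambda(S)$ is a finite linear
combination of $(n+1)$-tuples in $\Lambda(S)$ whose boundary vanishes in the
coinvariants. Projecting all entries to $A_S$ gives a cycle $z_S$ of $A_S$.

\begin{lemma}\label{lem:average}
For every $n$-cycle $z$ of $\Lambda(S)$ we have $c(z)=\bar c(z_S)$.
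\end{lemma}

\begin{proof}
The function $F(y)=C(yz_S)$ on $Y$ is continuous with compact support, and its integral
is $\bar c(z_S)$. For $m\in A^S$ let $F_m(y)=F(ym)$.

\emph{Step 1. For every $m\in A^S$ we have $\int_UF_m(u)\,du=c(z)$.}
For $u\in U$ and $\delta\in\Lambda(S)$ put $\phi_u(\delta)=\mu(um\delta_S)$, so that
$F_m(u)=(\phi_u^*c)(z)$. By the usual prism formula, $\phi_u^*c-c$ is the coboundary of
\[
  b_u(\delta_0,\dots,\delta_{n-1})=\sum_{j=0}^{n-1}(-1)^j\,
  c\bigl(\delta_0,\dots,\delta_j,\phi_u(\delta_j),\dots,\phi_u(\delta_{n-1})\bigr).
\]
Let $\gamma\in\Lambda(S)$. Then $\gamma^S\in U$, and since $A_S$ commutes with $A^S$ we
have $\gamma\,\phi_u(\delta)=\phi_{\gamma^Su}(\gamma\delta)$. Hence the cochain
$\int_Ub_u\,du$ is $\Lambda(S)$-invariant, and its coboundary vanishes on $z$. This is
the claim.

\emph{Step 2. We have $\int_YF(y)\,dy=c(z)$.}
The closed convex hull of the $F_m$ in $L^2(Y)$ has a unique element $F_*$ of least norm.
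By uniqueness $F_*$ is invariant under $A^S$. Lifted to $A$, it is thus a locally
integrable function on $A/A^S=A_S$ that is left invariant under the projection of
$\Lambda$. By (C) it is constant. All the $F_m$ have the same integral, so this constant
is $\int_YF(y)\,dy$.

Let $\theta>0$. As $F$ has compact support, there is a compact neighbourhood $W$ of $1$
in $A_S$ such that $|F(yg)-F(y)|\le\theta$ for all $y\in Y$ and $g\in W$. Taking the mean
value over $W\times U$, a compact neighbourhood of $1$ in $A$, defines a continuous linear
form $\ell$ on $L^2(Y)$. For $g\in W$ and $u\in U$ the number $F_m(gu)=F(umg)$ is within
$\theta$ of $F_m(u)$. So Step~1 gives $|\ell(F_m)-c(z)|\le\theta$ for all $m$. This
inequality passes to the closed convex hull, and in particular to the constant $F_*$.
Since $\theta$ was arbitrary, $F_*=c(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
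Let $z_1,\dots,z_q$ be $n$-cycles of $\Lambda$ whose images in $\La$ are linearly
independent. For $S$ large they are cycles of $\Lambda(S)$. A $\Q$-linear map
$\lambda\colon\La\to\R$ can take arbitrary values on these images, and by
Lemma~\ref{lem:average} these are also the values of the continuous cocycle $\bar c$ on
the cycles $(z_j)_S$. So evaluation on these cycles is a surjective $\R$-linear map
$H^n_{\mathrm{ct}}(A_S;\R)\to\R^q$. By \eqref{eq:ct} we conclude that $q\le s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} U.~Bader and R.~Sauer, \emph{Higher Kazhdan property and unitary cohomology
of arithmetic groups}, arXiv:2308.06517.

\bibitem{BFG} D.~Blasius, J.~Franke, and F.~Grunewald, \emph{Cohomology of $S$-arithmetic
subgroups in the number field case}, Invent. Math. \textbf{116} (1994), 75--93.

\bibitem{Bor} A.~Borel, \emph{Some finiteness properties of adele groups over number
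fields}, Publ. Math. IH\'ES \textbf{16} (1963), 5--30.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups,
and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BY} A.~Borel and J.~Yang, \emph{The rank conjecture for number fields}, Math.
Res. Lett. \textbf{1} (1994), 689--699.

\bibitem{BuS} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II}, Invent. Math.
\textbf{106} (1991), 1--11.

\bibitem{CW} W.~Casselman and D.~Wigner, \emph{Continuous cohomology and a conjecture of
Serre's}, Invent. Math. \textbf{25} (1974), 199--211.

\bibitem{Eme} V.~Emery, \emph{On volumes of quasi-arithmetic hyperbolic lattices},
Selecta Math. (N.S.) \textbf{23} (2017), 2849--2862.

\bibitem{EM} V.~Emery and O.~Mila, \emph{Hyperbolic manifolds and pseudo-arithmeticity},
Trans. Amer. Math. Soc. Ser.~B \textbf{8} (2021), 277--295. Numbering refers to the 2018
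version, arXiv:1810.12837.

\bibitem{God} R.~Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques},
S\'eminaire Bourbaki \textbf{8} (1964), exp.~257, 201--225.

\bibitem{GPS} M.~Gromov and I.~Piatetski-Shapiro, \emph{Non-arithmetic groups in
Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1987), 93--103.

\bibitem{JM} D.~Johnson and J.~Millson, \emph{Deformation spaces associated to compact
hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math.
\textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem{Kol} A.~Kolpakov, \emph{Non-pseudo-arithmetic hyperbolic $4$-manifolds},
arXiv:2611.05795.

\bibitem{Mila} O.~Mila, \emph{The trace field of hyperbolic gluings}, arXiv:1911.13157.

\bibitem{NY} W.~Neumann and J.~Yang, \emph{Bloch invariants of hyperbolic
$3$-manifolds}, Duke Math. J. \textbf{96} (1999), 29--59.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory},
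Academic Press, 1994.

\bibitem{Sha} Y.~Shalom, \emph{Rigidity of commensurators and irreducible lattices},
Invent. Math. \textbf{141} (2000), 1--54.

\bibitem{Vin} E.~B. Vinberg, \emph{Rings of definition of dense subgroups of semisimple
linear groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 45--55.

\end{thebibliography}

\end{document}
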